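\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{Ribbon surfaces and non-abelian quantum statistics on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce the classification of non-abelian quantum statistics on an arbitrary graph to that on surfaces, under two assumptions. The first is locality: the effect of exchanging two neighbouring particles at a junction does not depend on how they were brought there. The second is a genericity condition on the eigenvalues of an exchange. For every graph and every $n\geq 50$, each irreducible $n$-particle statistics of this kind is a summand of a tensor product of statistics on the ribbon surfaces of the graph and a statistics with scalar exchanges. In particular, anyons with dense holonomy single out one surface. For anyons with two fusion channels, such as Ising and Fibonacci anyons, one surface suffices for all $n\geq3$ and genericity is not needed. Finally, we show that abelian anyons of order $q\geq3$ exist on every graph, planar or not, and that the least number of components of their wavefunction is $q^{g}$, where $g$ is the genus of the graph.
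\end{abstract}

\section{Introduction}

This paper is about the non-abelian quantum statistics which a network of wires can support. In the approach of Leinaas and Myrheim \cite{LM}, a statistics of $n$ indistinguishable particles is a unitary representation of the fundamental group of their configuration space. For a graph $\Gamma$ this is the graph braid group $B_n(\Gamma)$. Our aim is to show that local, generic, non-abelian statistics on any graph come from surfaces. We do not assume that the graph is drawn on a surface. The surfaces are recovered from the statistics.

The one-dimensional representations are completely known. After the two-particle study \cite{HKR}, the group $H_1(B_n(\Gamma))$ was computed by Ko and Park \cite{KP}, and by elementary methods in \cite{HKRS,S}. The answer depends on connectivity and planarity. A planar $3$-connected graph carries one anyon phase, and a non-planar one carries only bosons and fermions.

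The non-abelian problem, raised already in \cite{HKR}, has been approached in three ways. Maci\k{a}\.zek and Sawicki \cite{MS} studied the underlying vector bundles through higher homology, which is now known to contain torsion of every order \cite{An}. An and Maci\k{a}\.zek \cite{AM} proved that for a planar $3$-connected graph $B_n(\Gamma)$ becomes Artin's braid group when the one-particle cycles are made trivial. In \cite{CS,MCVS} one fixes a multiplicity-free fusion category and solves consistency equations on small graphs. On $3$-connected networks these force the exchange operators to be planar ones.

Here we assume neither planarity nor high connectivity, we allow arbitrary non-abelian Aharonov--Bohm holonomy, and no fusion category is given. On a single three-valent junction, locality leads at once to the Artin relations. The problem is to compare different junctions. We show that the exchanges at any two of them agree on one tensor factor and are mutually inverse on a complementary factor. We also show that this splitting is respected by all other junctions and all cycles. On each of the resulting factors the signs form a cyclic order at every vertex, and so define a surface.

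A similar splitting is known for two braidings of a non-degenerate fusion category \cite{N}. Its proof uses the Drinfeld centre, which is not available to us. Our argument uses commutator calculus and Clifford theory. Identity (\ref{eq:swap}) is of the kind found in Sidki's weak commutativity \cite{Sid}, the commutators of section \ref{sec:small} are modelled on Milnor's links \cite{Mil}, and the generators of Lemma \ref{lem:gen} follow Sergiescu \cite{Ser}.

The plan is the following. Section \ref{sec:results} contains the definitions, the results and an example. In section \ref{sec:conf} we derive relations between exchanges and identify the kernel of the map to a surface braid group. Section \ref{sec:two} compares two junctions, which settles the cases of one and two fusion channels. Section \ref{sec:nonres} collects consequences of genericity. We treat subgraphs with at most two independent cycles in section \ref{sec:small}, and the main theorem is proved at the end of section \ref{sec:all}.

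\section{Quantum statistics on graphs}\label{sec:results}

Throughout, $\Gamma$ is a finite connected graph with a vertex of degree at least three, and $n\geq2$. We write $C_n(\Gamma)$ for the space of $n$-point subsets of $\Gamma$, and $B_n(\Gamma)$ for its fundamental group. A \emph{statistics} is a finite-dimensional unitary representation of $B_n(\Gamma)$, or equivalently a flat unitary bundle. Paths in $C_n(\Gamma)$ are called \emph{motions}. They are composed from right to left, and $[x,y]=xyx^{-1}y^{-1}$.

\subsection{Local statistics}

A \emph{junction} $Y=(ijk)$ is a cyclically ordered triple of half-edges, or \emph{legs}, at a vertex. The reversed junction is $\bar Y$. A \emph{tripod of type $Y$} is an embedded Y-graph whose arms leave the vertex along these legs. In the \emph{$Y$-exchange}, two particles travel one behind the other from leg $i$ to leg $j$, then to leg $k$, and back to leg $i$. This loop generates the two-particle braid group $\mathbb Z$ of the tripod, so it is defined for any initial position of the pair in the tripod.

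An \emph{arc} of a configuration is an embedded path in $\Gamma$ which joins two particles and contains no other. A motion \emph{carries} an arc $\alpha$ to an arc $\beta$ if it is accompanied by a continuous family of arcs from $\alpha$ to $\beta$. A short arc can be moved as one labelled particle, and the ordered configuration spaces of $\Gamma$ are connected \cite{Ab}. Hence some motion $g$ carries $\alpha$ into a tripod of type $Y$ which contains no further particle. Put
\[
\sigma^Y_\alpha=g^{-1}\cdot(Y\text{-exchange})\cdot g .
\]

\begin{definition}
A statistics is \emph{local} if, for all $\alpha$ and $Y$, the holonomy of $\sigma_\alpha^Y$ does not depend on $g$.
\end{definition}

Some such condition is needed. The braid group of the Y-graph is free of rank $\binom n2$, so any $\binom n2$ unitary matrices define a statistics on it. All one-dimensional statistics on $2$-connected graphs are local \cite{HKRS}. On the other hand, locality excludes the phases on $1$-connected graphs, and the solutions in \cite{CS}, which depend on the remaining particles.

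We impose locality as a set of relations on the fundamental groupoid, and denote by $G$ the resulting quotient of $B_n(\Gamma)$. Local statistics are the representations of $G$. By construction $\sigma^{\bar Y}_\alpha=(\sigma^Y_\alpha)^{-1}$ and
\begin{equation}\label{eq:carry}
g\,\sigma^Y_\alpha\, g^{-1}=\sigma^Y_\beta\qquad\text{whenever $g$ carries $\alpha$ to $\beta$.}
\end{equation}
The conjugates of the elements $\sigma_\alpha^Y$ are called \emph{exchanges}.

\subsection{Ribbon surfaces}

A cyclic order of the legs at every vertex thickens $\Gamma$ to a compact oriented surface $\Sigma$, a \emph{ribbon surface} of $\Gamma$. A junction is \emph{positive} for $\Sigma$ if it agrees with the cyclic order. The inclusion induces a map
\[
\pi_\Sigma:B_n(\Gamma)\to B_n(\Sigma).
\]
With a suitable sign convention, $\pi_\Sigma$ sends $\sigma_\alpha^Y$ to the half twist along $\alpha$ if $Y$ is positive, and to its inverse otherwise. So $\pi_\Sigma$ factors through $G$. Consequently every statistics on $\Sigma$ restricts to a local statistics on $\Gamma$. Tensor products of these, for different surfaces, are local too, and so are their summands. The main theorem is a converse.

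\subsection{The classification}

\begin{definition}
A unitary operator $s$ is \emph{non-resonant} if no two of its eigenvalues are opposite, and the spectrum of $s^2$ contains no coset of a non-trivial finite subgroup of $U(1)$. A local statistics is non-resonant if all its exchanges are.
\end{definition}

An operator with $k$ distinct eigenvalues is non-resonant unless the ratio of two of them is a root of unity of order at most $2k$. For $k=2$ only the ratios $-1$ and $\pm i$ are excluded.

\begin{theorem}\label{thm:main}
Let $n\geq50$ and let $\rho$ be an irreducible, local, non-resonant statistics on $\Gamma$. Then $\rho$ is a direct summand of
\[
\rho_0\otimes\bigotimes_\Sigma\,(\rho_\Sigma\circ\pi_\Sigma).
\]
Here $\Sigma$ runs over the ribbon surfaces of $\Gamma$, $\rho_\Sigma$ is a finite-dimensional unitary representation of $B_n(\Sigma)$, and $\rho_0$ is a local statistics whose exchanges are scalars.

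Moreover, every subspace $W$ which is irreducible under the group generated by the exchanges factorizes as $W=\bigotimes_\Sigma W_\Sigma$, with
\[
\rho(\sigma^Y_\alpha)|_W=\chi(Y)\bigotimes_\Sigma s_{\Sigma,\alpha}^{\pm1}.
\]
Here $\chi(Y)$ is a phase, $s_{\Sigma,\alpha}$ represents the half twist along $\alpha$ in $\Sigma$, and the sign is $+$ exactly when $Y$ is positive for $\Sigma$.
\end{theorem}

The bound on $n$ does not depend on the graph. We have not tried to optimize it. We say that $\rho$ \emph{lives on} $\Sigma$ if $\ker\pi_\Sigma$ acts by scalars. As $\pi_\Sigma$ is onto (Proposition \ref{prop:surface}), this means that $\rho$ is a representation of $B_n(\Sigma)$ up to phases. The next statement covers anyons whose holonomy is universal for quantum computation.

\begin{corollary}\label{cor:dense}
In Theorem \ref{thm:main}, suppose that $\rho$ has dense image in the projective unitary group and that some exchange is not a scalar. Then $\rho$ lives on exactly one ribbon surface of $\Gamma$, up to orientation.
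\end{corollary}

\subsection{One and two fusion channels}

For the most familiar anyons we need neither genericity nor many particles. A local statistics has \emph{at most two channels} if, for a fixed arc $\alpha$, all the operators $\rho(\sigma^Y_\alpha)$ are linear combinations of the identity and one orthogonal projection. Ising anyons, Fibonacci anyons and the fundamental $SU(N)_k$ anyons are of this kind.

\begin{theorem}\label{thm:two}
For $n\geq3$, every irreducible local statistics with at most two channels lives on a ribbon surface of $\Gamma$.
\end{theorem}

In \cite{S} it was observed that an anyon phase disappears when one added edge makes a $3$-connected graph non-planar, and this transition was proposed for further study. We find that the phase survives if the wavefunction acquires components, as it does on closed surfaces \cite{E,WN}. Multi-component statistics with scalar exchanges were considered on graphs in \cite{M}. Let $g(\Gamma)$ be the genus of $\Gamma$, which is the least genus of a ribbon surface.

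\begin{theorem}\label{thm:genus}
Let $\theta\in U(1)$, and let $\theta^2$ have finite order $q\geq3$. A local statistics of dimension $d$ in which every exchange equals $\theta$ or $\theta^{-1}$ exists if and only if $q^{g(\Gamma)}$ divides $d$. If $\theta$ is not a root of unity, such a statistics exists if and only if $\Gamma$ is planar.
\end{theorem}

\subsection{A resonant example}\label{sec:example}

Non-resonance cannot simply be dropped from Theorem \ref{thm:main}, however large $n$ is. Let $\Gamma$ be a circle with pendant edges at two distinct points. Attaching a pendant edge adds one $1$-cell to $C_2$, up to homotopy. So $B_2(\Gamma)$ is free on the half rotation $y$ of the circle and the two exchanges $\sigma,\tau$ along a fixed arc. The space of arcs is homotopy equivalent to that of arcs of a small fixed length, which is $\Gamma$ with both branch points replaced by triangles. Its fundamental group is generated by $\sigma,\tau,y^2$. Hence a representation with $\tau=1$ and $y^2=1$ is local. Choose one in $U(2)$ in which $\sigma$ and $y\sigma y^{-1}$ do not commute. Then
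\[
z=[\sigma\tau^{-1},\;y\,\sigma\tau\,y^{-1}]
\]
acts non-trivially.

For $n$ particles take the direct sum of these two-particle bundles over all pairs of particles. It is local: $\sigma_\alpha^Y$ acts as before on the summand of the endpoints of $\alpha$, by transport along $\alpha$ on the summands containing one endpoint, and trivially on the rest. With $n-2$ particles parked on a pendant edge, $z$ still acts non-trivially. But $\tau=\sigma^{\pm1}$ on each ribbon surface, so $z$ acts trivially in every product as in Theorem \ref{thm:main}.

\section{Graph configuration spaces}\label{sec:conf}

We fix a reference junction $Y_0$ and write $\sigma_\alpha=\sigma_\alpha^{Y_0}$. When particles $1,2,\ldots$ are consecutive along a path, the subscript $i$ refers to the arc from $i$ to $i+1$.

\subsection{Relations between exchanges}

\begin{lemma}\label{lem:rel}
The following hold for all junctions $Y,Y'$.
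\begin{enumerate}
\item[(a)] If $\alpha=\beta$ or $\alpha\cap\beta=\emptyset$, then $\sigma^Y_\alpha$ and $\sigma^{Y'}_\beta$ commute.
\item[(b)] Let three particles lie next to the vertex on the legs of $Y=(123)$, joined by arcs $\alpha_{ij}$. Then $\sigma^Y_{\alpha_{12}}\sigma^{Y'}_{\alpha_{31}}(\sigma^Y_{\alpha_{12}})^{-1}=\sigma^{Y'}_{\alpha_{23}}$.
\item[(c)] If $\alpha\cap\beta$ is one particle, then $\sigma^Y_\alpha\sigma^Y_\beta\,\sigma^{Y'}_\alpha=\sigma^{Y'}_\beta\,\sigma^Y_\alpha\sigma^Y_\beta$.
\item[(d)] For four legs $0,i,j,k$ at a vertex, $\sigma_\alpha^{(ijk)}=\sigma_\alpha^{(0ij)}\sigma_\alpha^{(0jk)}\sigma_\alpha^{(0ki)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A chain of consecutive arcs can be shrunk and moved as one particle. It can thus be brought to any junction while other chains are carried along. After a three-point turn it arrives with the other end first. By (\ref{eq:carry}) we may therefore check each relation at a convenient place.

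For (a), bring $\beta$ to $Y'$. The $Y'$-exchange then carries $\alpha$ to itself. In (b), the $Y$-exchange moves a particle from leg $1$ to leg $3$, then one from leg $2$ to leg $1$, and then the first one from leg $3$ to leg $2$. It carries $\alpha_{31}$ to $\alpha_{23}$. Combining (b) with its cyclic shift, we see that $\sigma^Y_{\alpha_{12}}\sigma^Y_{\alpha_{23}}$ conjugates $\sigma^{Y'}_{\alpha_{12}}$ to $\sigma^{Y'}_{\alpha_{23}}$. Sliding the particle on leg $2$ to the vertex gives (c). For (d), insert a trip of the pair to leg $0$ and back between the three stages of the $(ijk)$-exchange, and use (a).
\end{proof}

An \emph{orientation} is a set $\eps$ containing exactly one of $Y,\bar Y$ for every junction. We put $\eps(Y)=1$ if $Y\in\eps$ and $\eps(Y)=-1$ otherwise. The \emph{defect} of four legs at a vertex is
\[
\eps(0ij)+\eps(0jk)+\eps(0ki)-\eps(ijk)\in\{0,\pm2,\pm4\}.
\]

\begin{fact}\label{fact:cyclic}
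If all defects vanish, then $\eps$ is the set of positive junctions of a ribbon surface.
\end{fact}

Indeed, fix a leg $0$ and write $i<j$ if $\eps(0ij)=1$. A cycle $i<j<k<i$ would give $\eps(ijk)=3$. So $<$ is a linear order, and $\eps$ is the associated cyclic order.

\subsection{Motions in a subgraph}

Let $\Delta\subset\Gamma$ be a connected subgraph, possibly with open ends. A set $\cY$ of junctions of $\Gamma$ is \emph{admissible} for $\Delta$ if it is closed under reversal and contains $Y_0$ and all junctions of $\Delta$. For such a set and a configuration $X$, let $H_X$ be generated by the $\sigma^Y_\alpha$, where $Y\in\cY$ and $\alpha\subset\Delta$ is an arc of $X$. We call $(\sigma_\alpha^Y)_{Y\in\cY}$ the \emph{family} of $\alpha$.

\begin{lemma}\label{lem:move}
Let $g$ be a motion from $X$ to $X'$ which takes place inside $\Delta$. Suppose that every cycle of $\Delta$ contains at least two particles at all times. Then $g^{-1}H_{X'}g=H_X$, and the family of each arc of $X'$ in $\Delta$ is taken to an $H_X$-conjugate of the family of an arc of $X$ in $\Delta$. If $\Delta$ is a tree and $X=X'$, then $g\in H_X$.
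\end{lemma}

\begin{proof}
It is enough to consider one particle $p$ sliding off a vertex $v$, and the reverse of this move. All the old arcs are carried. A new arc passes through $v$. It cannot end at $p$, because then $p$ would be alone on a cycle. So it joins two other particles $q,r$, which are joined to $p$ by old arcs. By Lemma \ref{lem:rel}(b), the family of $qr$ is conjugate to that of $pr$ by an exchange along $pq$ at a junction of $\Delta$. This proves the first two claims. The last follows, because the braid group of a tree is generated by conjugates of $Y$-exchanges \cite{FS,AM}.
\end{proof}

\subsection{The braid group of a ribbon surface}

Let $N_\Sigma\subset G$ be the normal closure of the elements $\sigma_\alpha^Y(\sigma_\alpha^{Y'})^{-1}$ with $Y,Y'$ positive for $\Sigma$.

\begin{proposition}\label{prop:surface}
The map $\pi_\Sigma$ induces an isomorphism $G/N_\Sigma\cong B_n(\Sigma)$.
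\end{proposition}

\begin{proof}
Build $\Sigma$ from rectangles $e\times[-1,1]$, gluing the two halves of each short side to the neighbouring rectangles in the cyclic order. Under the projection $\Sigma\to\Gamma$ the preimage of an open subtree is a contractible surface. Given disjoint open subtrees $T_i$ and integers $n_i$ with sum $n$, let $U\subset C_n(\Sigma)$ consist of the configurations with $n_i$ points over $T_i$. Call these sets basic. They cover $C_n(\Sigma)$, and a point lying in two of them lies in a basic set whose trees refine both systems of trees. Also $U\cap C_n(\Gamma)$ is connected, and $\pi_1(U)$ is a product of Artin braid groups.

Cutting a loop into paths in basic sets, we see that it is a product of motions in $\Gamma$ and half twists along arcs. The latter are images of exchanges, so $\pi_\Sigma$ is onto. It clearly kills $N_\Sigma$.

Consider the flat bundle over $C_n(\Gamma)$ with group $Q=G/N_\Sigma$. In $Q$ all positive junctions give the same exchange $s_\alpha$. We claim that the bundle extends from $U\cap C_n(\Gamma)$ to $U$ in such a way that the half twist along each arc $\alpha\subset T_i$ has holonomy $s_\alpha$. Line up the particles in each $T_i$. By Lemma \ref{lem:rel} the exchanges of neighbours satisfy the Artin relations, so they define a homomorphism $\pi_1(U)\to Q$. Lemma \ref{lem:move} rewrites every closed motion in $T_i$, and every transported $s_\alpha$, as a word in these exchanges. The rewriting uses only (\ref{eq:carry}) and Lemma \ref{lem:rel}(b), which hold for half twists in $\pi_1(U)$ as well. This proves the claim.

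Half twists generate $\pi_1(U)$, so the extension is unique up to a unique isomorphism, and it is compatible with refinement. The extensions therefore glue to a flat bundle over $C_n(\Sigma)$. Hence $G\to Q$ factors through $\pi_\Sigma$.
\end{proof}

\subsection{A generating set for the exchanges}\label{sec:gen}

Remove points $c_1,c_2,\ldots$ from the interiors of edges so that a tree $T$ remains. As base configuration we place the particles on a short segment $I$ at an end of $T$, with particle $n$ nearest to that end. The configurations with one particle at $c_k$ and the others in $T$ form a connected wall. It follows that $B_n(\Gamma)$ is generated by the closed motions in $T$ and, for each $k$, any one loop which crosses $c_k$ once and crosses no other cut.

Let $\Gamma_{kl}$ be the smallest subgraph which contains $I$ and neighbourhoods of $c_k$ and $c_l$, and which meets $T$ in a connected set. We allow $k=l$. If $\Gamma$ is a tree we use a single index, with $\Gamma_{kk}=I$ and no cut. The graph $\Gamma_{kl}$ arises from a tree with at most five ends by joining at most two pairs of ends. So it has at most $\binom53=10$ junctions up to reversal, and it has a cell structure with at most four vertices and five edges.

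For each cut, move particles $1$ and $2$ inside $\Gamma_{kk}\cap T$ to the two sides of $c_k$. If $I$ is next to $c_k$, use particles $1$ and $n$ instead. Apply $\sigma^Y$ along the short arc through $c_k$ and move the particles back. Call the resulting element $\eta_k^Y$. It commutes with $\sigma_i^{Y'}$ for $3\leq i\leq n-2$. For $\cY$ admissible for $\Gamma_{kl}$ put
\[
H_{kl}(\cY)=\langle\, \sigma_i^Y,\ \eta_k^Y,\ \eta_l^Y\ :\ 1\leq i<n,\ Y\in\cY\,\rangle .
\]
Let $H$ be the group generated by all $\sigma_i^Y$ and all $\eta_k^Y$.

\begin{lemma}\label{lem:gen}
Let $n\geq50$. Subdivide $\Gamma_{kl}$, away from the cuts, so that it has $n$ vertices and each old edge contains at least three new ones. Move the particles to the vertices inside $\Gamma_{kl}\cap T$.
\begin{enumerate}
\item[(a)] $H_{kl}(\cY)$ is generated by the $\sigma_e^Y$, where $Y\in\cY$ and $e$ is an edge of the subdivision.
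\item[(b)] Let $K$ be $H_{kl}(\cY)$ or $H$. Let $R$ be the normal closure of $\sigma_1$ in $K$, and let $Z$ be the abelian group generated by the family $(\sigma_1^Y)$. Then $K=RZ$, and each of the above generating families of $K$ is conjugate to $(\sigma_1^Y)$ by an element of $R$.
\item[(c)] $H$ is normal in $G$, and $G=HC$, where $C$ is the centralizer of all the $\sigma_1^Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The arcs in $\Gamma_{kl}$ are now the edges of the subdivision. By Lemma \ref{lem:move}, those in $T$ give the same group as the $\sigma_i^Y$. Let $e$ be the edge through $c_k$. Shrinking $e$ and then moving the other particles, we carry it to the arc which defines $\eta_k^Y$. So the two families are conjugate by a closed motion in $\Gamma_{kl}\cap T$. That motion is a word in the $\sigma_i^Y$.

(b) Let $K=H_{kl}(\cY)$. The families of adjacent edges $e,e'$ are conjugate by $\sigma_e\sigma_{e'}$. Together with Lemma \ref{lem:move} and the proof of (a), this shows that all the families are conjugate in $K$. It also shows that $K/R$ is generated by a single family, so $K=RZ$. As $Z$ centralizes $(\sigma_1^Y)$, the conjugating elements can be taken in $R$. The statement for $H$ follows.

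(c) Take $\cY$ to be the set of all junctions. For a cut of $\Gamma_{kl}$, consider the loop in which all particles on its fundamental cycle advance by one edge. It crosses the cut once. Every old edge keeps two particles, so by Lemma \ref{lem:move} the loop normalizes $H_{kl}(\cY)$. It carries an edge in the middle of a longest old edge to itself or to its neighbour. By (b) it therefore lies in $H_{kl}(\cY)\,C$. These loops and the closed motions in $\Gamma_{kl}\cap T$ generate $B_n(\Gamma_{kl})$. So a closed motion in $\Gamma_{kk}$ normalizes $H_{kl}(\cY)$ for every $l$. Hence it normalizes $H$, and it lies in $HC$. Such motions generate $G$ together with $H$.
\end{proof}

In particular $H$ is the group generated by all exchanges.

\section{Two junctions}\label{sec:two}

We compare a junction $Y$ with $Y_0$ by means of the \emph{letters}
\[
t=\sigma^2,\qquad a^Y=\sigma\,(\sigma^Y)^{-1},\qquad b^Y=\sigma\,\sigma^Y .
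\]
Thus $t=a^Yb^Y$ and $a^Y=b^{\bar Y}$.

Consider any number of consecutive particles on a path. The $\sigma_i$ satisfy the Artin relations. In the Artin group, the stabilizer of the segment joining the first two punctures is generated by $\sigma_1$, $\sigma_2\sigma_1^2\sigma_2$ and the $\sigma_j$ with $j\geq3$ \cite{FRZ}. By Lemma \ref{lem:rel} these commute with $x_1$, for any letter $x$. So $gx_1g^{-1}$ depends only on the curve in the punctured disc to which the braid $g$ takes this segment. For the upper semicircle from $i$ to $j$ we denote it by $x_{ij}$. The $t_{ij}$ are Artin's pure braid generators. Put $A^Y=\langle a^Y_{ij}\rangle$ and $B^Y=\langle b_{ij}^Y\rangle$.

\begin{lemma}\label{lem:AB}
(a) Conjugation by $\sigma_k^{\pm1}$ takes $a^Y_{ij}$ to an $A^Y$-conjugate of the generator with permuted indices. The same holds for $B^Y$. The groups $A^Y$ and $B^Y$ commute elementwise.

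(b) If $x=b^Y$, $y=b^{Y'}$ and $|i-j|=1$, then
\begin{equation}\label{eq:swap}
x_i^{-1}y_jx_i=y_i^{-1}x_jy_i\,x_j^{-1}y_j .
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\sigma^Y$ and drop the superscript $Y$.

(a) Lemma \ref{lem:rel}(c) gives $\tau_2\sigma_1^{-1}=\tau_1^{-1}\sigma_2^{-1}\tau_1\tau_2$ and $\sigma_1\sigma_2\tau_1^{-1}=\tau_2^{-1}\sigma_1\sigma_2$. Therefore
\[
\sigma_1b_2\sigma_1^{-1}=\sigma_1\sigma_2\tau_1^{-1}\sigma_2^{-1}\tau_1\tau_2=\tau_2^{-1}b_1\tau_2=\tau_1b_2\tau_1^{-1}.
\]
So $a_1$ commutes with $b_2$, and symmetrically $a_2$ commutes with $b_1$. By conjugation, the letters $a$ and $b$ commute on two curves which are equal, disjoint, or meet only in one endpoint.

The braid $\sigma_k^{\pm1}$ takes a semicircle either to a semicircle, or to the image under $t_k^{\pm1}$ of a semicircle having exactly one endpoint in $\{k,k+1\}$. On the letter $a$ of the latter, $t_k=a_kb_k$ acts as $a_k$ does. This proves the first claim, and the claim for $B$ is the case $\bar Y$. Finally $b_1$ commutes with every $a_{ij}$, hence with $A$. As the $\sigma_k$ normalize $A$, the same is true of every $b_{ij}$.

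(b) Both $\sigma_1\sigma_2\sigma_1$ and $\tau_1\tau_2\tau_1$ interchange the families of the arcs $1$ and $2$ under conjugation. So their product commutes with both families. It equals $b_2(\sigma_1b_2\sigma_1^{-1})b_1$. Thus $\sigma_1x_2\sigma_1^{-1}$ is $(x_1x_2)^{-1}$ times a central element of the three-particle group, and similarly for $y$. Since $x_2$ commutes with $y_2$, we get $x_1x_2y_1y_2=y_1y_2x_1x_2$. Multiply by $(x_1y_1)^{-1}$ on the left and by $x_2^{-1}$ on the right. This gives (\ref{eq:swap}) for $(i,j)=(1,2)$. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We omit $\rho$ from the notation. Up to a phase independent of $i$, we have $\sigma_i^Y=1+(\lambda_Y-1)p_i$ with conjugate projections $p_i$.

Suppose that $p_1$ and $p_2$ commute. The braid relation then shows that $\sigma_i^Y$ does not depend on $i$. So it commutes with closed motions in $T$, by Lemma \ref{lem:move}. It also commutes with a loop in which particle $1$ alone travels through $c_k$, since this loop carries the arc between particles $2$ and $3$ to an arc in $I$. By irreducibility all exchanges are scalars, and $\rho$ lives on every ribbon surface.

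Suppose now that $p_1$ and $p_2$ do not commute, and put $\lambda=\lambda_{Y_0}$. As $a_1^Y$ commutes with $b_2^Y$, one of them is a scalar. Hence there is an orientation $\eps$ with $\lambda_Y=\lambda$ for $Y\in\eps$. If $\lambda=\pm1$ we may take any orientation. By Fact \ref{fact:cyclic} and Proposition \ref{prop:surface}, it remains to show that for $\lambda\neq\pm1$ every defect $\delta$ vanishes.

Lemma \ref{lem:rel}(d) gives $\lambda^\delta=1$. So $\delta\neq0$ requires $\lambda=\pm i$ and $\eps(0ij)=\eps(0jk)=\eps(0ki)$. Put one particle on each of the legs $i,j,k$, and bring them into leg $0$ in the six possible orders. Two orders related by an adjacent transposition differ by one exchange. Going round the hexagon of orders gives
\[
\sigma_1^{(0ij)}\sigma_2^{(0ik)}\sigma_1^{(0jk)}=\sigma_2^{(0jk)}\sigma_1^{(0ik)}\sigma_2^{(0ij)}.
\]
The phases cancel. For $s=\sigma^{(0ij)}$ we obtain $s_1s_2^{-1}s_1=s_2s_1^{-1}s_2$, that is, $(s_1s_2^{-1})^3=1$. The projections $p_1,p_2$ have an irreducible two-dimensional invariant subspace. On it the braid relation gives $(\lambda-1)^2\operatorname{tr}(p_1p_2)=-\lambda$. So $s_1s_2^{-1}$ has determinant $1$ and trace $1+\lambda+\lambda^{-1}=1$. Its cube is then $-1$, a contradiction.
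\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Write $\rho(\sigma^Y)=\theta^{\eps(Y)}$. Since $\theta^4\neq1$, Lemma \ref{lem:rel}(d) shows that all defects vanish. So the statistics in question are exactly the representations of the groups $B_n(\Sigma)$ in which a half twist $s$ acts as $\theta$. Making $s$ central turns $B_n(\Sigma)$ into the Heisenberg group of $\Sigma$ \cite[Proposition 1]{B}. This is the central extension of $H_1(\Sigma)$ by $\langle s\rangle\cong\mathbb Z$ with commutators $s^{2x\cdot y}$, where $x\cdot y$ is the intersection number. If $\Sigma$ has genus $g$, we must thus represent $g$ mutually commuting pairs with commutator $\theta^2$, together with some central generators. For finite $q$ the irreducible solutions have dimension $q^g$. If $\theta$ is not a root of unity and $g>0$, taking determinants shows that there are none.
\end{proof}

\section{Non-resonant exchanges}\label{sec:nonres}

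From now on $n\geq50$, and $\rho$ is a non-resonant local statistics on a space $V$. For a subset $S\subset G$, we write $\Alg(S)$ for the algebra generated by $\rho(S)$. We often omit $\rho$. Non-resonance passes to scalar multiples, invariant subspaces and tensor factors. The following properties are read off from the spectrum.

\begin{fact}\label{fact:nr}
Let $s$ be non-resonant.
\begin{enumerate}
\item[(a)] $s$ is a polynomial in $s^2$. If $s^4$ is a scalar, then so is $s$.
\item[(b)] If $s$ or $s^2$ commutes with an invertible operator up to a scalar, then the scalar is $1$.
\item[(c)] If $s$ permutes a set of mutually orthogonal subspaces, then it preserves each of them.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:long}
For four consecutive particles and any $Y$, the operator $a^Y_{14}$ lies in the algebra generated by the other five $a^Y_{ij}$.
\end{lemma}

\begin{proof}
Let $V'\subset V$ be irreducible under $\sigma_1,\sigma_2,\sigma_3$ and $A=A^Y$. The algebras $\Alg(a_{13},a_{23},a_{34})$ and $\Alg(b_{13},b_{23},b_{34})$ commute. Together they generate $t_{13},t_{23},t_{34}$. By Fact \ref{fact:nr}(a) they generate the corresponding half twists, hence all the $\sigma_i$, and hence $A$. So on $V'$ they are the full matrix algebras of two complementary tensor factors. Since $A$ commutes with $B^Y$, it acts on the first factor only. Consequently every irreducible $A$-submodule $W\subset V$ is irreducible under $a_{13},a_{23},a_{34}$, and its isomorphism class is invariant under conjugation by $\sigma_1$.

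By the double commutant theorem, we must show that an operator $w$ commuting with the five generators commutes with $a_{14}$. The full twist is a product of the six $t_{ij}$, and it centralizes $A$. The same product of the $a_{ij}$ is therefore central in $A$. So $a_{14}$ normalizes the group generated by the other five. We may thus assume that $w\neq0$ and $a_{14}wa_{14}^{-1}=\zeta w$.

Then $A$ acts on $w$ by a character $\chi$, equal to $\zeta$ on $a_{14}$ and to $1$ on the other generators. The operator $w$ maps some irreducible $W$ onto a copy of $\chi\otimes W$. Both classes are $\sigma_1$-invariant. Hence $\chi\otimes W\cong\chi'\otimes W$, where $\chi'$ is $\zeta$ on $a_{24}$ and $1$ on the other generators. An isomorphism commutes with $a_{13},a_{23},a_{34}$, so it is a scalar. Thus $\chi=\chi'$ and $\zeta=1$.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let non-resonant operators $\sigma_1,\sigma_2,\sigma_3$ satisfy the Artin relations, and put $t=\sigma_1^2$. An operator $w$ which commutes with $\sigma_2$, $\sigma_3$ and $t^{-1}\sigma_2t$ commutes with $\sigma_1$.
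\end{lemma}

\begin{proof}
We have $t\sigma_2t^{-1}=\sigma_2^{-1}(t^{-1}\sigma_2t)\sigma_2$. So the three given operators generate the same group as $\sigma_2$, $\sigma_3$ and $\sigma_3^{-1}t\sigma_2t^{-1}\sigma_3$. Conjugation by $t\sigma_2\sigma_3$ permutes the latter three cyclically. Hence $t$ normalizes this group, and we may assume that $w\neq0$ and $twt^{-1}=\zeta w$.

Put $u=\sigma_2t\sigma_2^{-1}=\sigma_1^{-1}\sigma_2^2\sigma_1$ and $w'=\sigma_1^{-1}w\sigma_1$. Then $uwu^{-1}=\zeta w$, while $u$ commutes with $w'$. The operators $w^*w$ and $ww^*$ commute with $t$, hence with $\sigma_1$. So $w$ and $w'$ have the same kernel and the same image. It follows that $y=w'^*w$ is invertible on the $u$-invariant space $(\ker w)^\perp$, and $uyu^{-1}=\zeta y$. Fact \ref{fact:nr}(b) gives $\zeta=1$. So $w$ commutes with $t$, and hence with $\sigma_1$.
\end{proof}

The last lemma will be used twice. Let $K$ be $H_{kl}(\cY)$, or let $K=H$ with $\cY$ the set of all junctions. For an orientation $\eps$ of $\cY$, let $N_\eps$ be the normal closure in $K$ of the $a_1^Y$ with $Y\in\eps$.

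\begin{lemma}\label{lem:dec}
Suppose that normal subgroups $M_\eps\subset K$ have the following properties.
\begin{enumerate}
\item[(i)] $\rho(M_\eps)$ commutes with $\rho(N_\eps)$.
\item[(ii)] $M_\eps\subset N_{\eps'}$ for $\eps'\neq\eps$.
\item[(iii)] In every irreducible projective unitary representation of $K$ which has non-resonant exchanges and kills all $M_\eps$, the element $\sigma_1$ is central in the projective image.
\end{enumerate}
Then every irreducible $K$-submodule $W\subset V$ is a tensor product of projective representations $W_\eps$. The algebra $\End(W_\eps)$ is generated by $M_\eps$, and $N_\eps$ acts on $W_\eps$ by scalars.
\end{lemma}

\begin{proof}
The group $K$ is generated by exchanges, and it permutes the $M_\eps$-isotypic components of $W$. By Fact \ref{fact:nr}(c) there is only one component. So the $\Alg(M_\eps)$ act on $W$ as matrix algebras. They commute with one another by (i) and (ii), and $K$ normalizes each of them. Therefore $W=W_0\otimes\bigotimes_\eps W_\eps$ is a product of irreducible projective representations, where $M_\eps$ acts only on $W_\eps$. By (i), $N_\eps$ acts on $W_\eps$ by scalars.

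By (iii) and Lemma \ref{lem:gen}(b), the projective image of $K$ on $W_0$ is generated by the $\sigma_1^Y$. These commute on $W$. Their factors on each $W_\eps$ commute, being proportional to $\sigma_1^{\pm1}$. So their factors on $W_0$ commute exactly, and $\dim W_0=1$.
\end{proof}

\section{$n$-particle statistics on subgraphs with two cycles}\label{sec:small}

Lemma \ref{lem:AB} shows that $a^Y$ and $b^Y$ commute after conjugation by exchanges at $Y_0$ and $Y$ along a path. We now allow conjugation by exchanges at further junctions and around two cycles.

\begin{proposition}\label{prop:small}
Let $\cY$ be admissible for $\Gamma_{kl}$, with $m\leq14$ junctions up to reversal, and let $K=H_{kl}(\cY)$. For each $Y\in\cY$, the normal closures of $a_1^Y$ and $b_1^Y$ in $K$ have commuting images under $\rho$.
\end{proposition}

\begin{proof}
We construct subgroups $M_\eps$ as in Lemma \ref{lem:dec}. This is enough, because on each factor $W_\eps$ one of the two normal closures acts by scalars.

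Since $4+4\cdot3+(2m+6)\leq50$, we can choose the subdivision in Lemma \ref{lem:gen} so that one old edge contains at least $2m+6$ new vertices. Number consecutive arcs between them from $-m-2$ to $m+2$. In the rest of this proof single subscripts refer to these arcs. Let $K_{\geq i}$ and $K_{\leq i}$ be generated by the families of the numbered arcs in the indicated range.

For a subtree $U$ of the subdivision, let $N_\eps(U)$ be the normal closure of the $a_e^Y$, with $e\subset U$ and $Y\in\eps$, in the group generated by the families of the edges of $U$. If $U$ is a path, then
\begin{equation}\label{eq:fg}
N_\eps(U)=\langle A^Y:Y\in\eps\rangle ,
\end{equation}
where the $A^Y$ are formed on $U$. Indeed, the right side contains the $a_e^Y$ and is normalized by the $\sigma_e$, and these elements generate the group of $U$. We write $N_{\eps,\leq0}$ and $N_{\eps,\geq0}$ for the groups of the two halves of the numbered path, both of which include arc $0$.

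\medskip\noindent\textbf{Step 1. $\Alg(N_\eps)$ is generated by the $N_\eps(U)$, where $U$ runs over paths with two edges.}
Let $\mathcal N$ be the algebra they generate. It suffices to show that each $\sigma_e^Y$ normalizes $\mathcal N$. If $e$ lies in $U$ or is disjoint from it, then $\sigma^Y_e$ normalizes $N_\eps(U)$. Otherwise $U'=U\cup e$ is a tree with three edges, as the subdivision has no cycle of length less than four. The conjugate of $N_\eps(U)$ then lies in $N_\eps(U')$.

If $U'$ is a path, (\ref{eq:fg}) and Lemma \ref{lem:long} give $\rho(N_\eps(U'))\subset\mathcal N$. Suppose that $U'$ is a star with leaves $p,q,r$. Move the central particle towards $p$, and then the particle at $r$ to the centre. The four particles are now consecutive on a path. This motion takes place in each of the trees $U'$, $U'\setminus\{p\}$ and $U'\setminus\{q\}$. By Lemma \ref{lem:move} it takes their groups $N_\eps$ to those of the four particles, of the last three and of the first three. So Lemma \ref{lem:long} applies again.

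\medskip\noindent\textbf{Step 2. The subgroups $M_\eps$.}
Number the junctions of $\cY$, up to reversal, from $1$ to $m$. For an orientation $\eps$ let $x^{(i)}$ be the letter $b^Y$, where $Y\in\eps$ is the $i$-th junction. Define
\[
r_m(\eps)=x^{(m)}_m,\qquad r_i(\eps)=\big[(x^{(i)}_i)^{-1},\,r_{i+1}(\eps)\big]\quad(1\leq i<m).
\]
Let $\ell(\eps)$ be the word $r_1(\eps)$ with each arc $i$ replaced by the arc $-i$. Put
\[
c_\eps=\big[\,t_0\,\ell(\eps)\,t_0^{-1},\ r_1(\eps)\,\big],
\]
and let $M_\eps$ be the normal closure of $c_\eps$ in $K$. If $\eps'\neq\eps$, one of the letters $x^{(i)}$ is $b^Y=a^{\bar Y}$ with $\bar Y\in\eps'$. Therefore
\begin{equation}\label{eq:in}
\ell(\eps)\in N_{\eps',\leq0}\qquad(\eps'\neq\eps),
\end{equation}
which gives (ii).

We claim that
\begin{equation}\label{eq:arm}
r_1(\eps)\ \text{centralizes}\ N_{\eps,\leq0},\qquad \ell(\eps)\ \text{centralizes}\ N_{\eps,\geq0}.
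\end{equation}
Fix $j$, write $y=x^{(j)}=b^Y$, and put $P_i=\langle y_i,K_{\geq i+1}\rangle$. Clearly $r_j(\eps)\in P_j$. For $x=x^{(i)}$, the element $x_i$ commutes with $K_{\geq i+2}$, and $x_i^{-1}y_{i+1}x_i\in P_i$ by (\ref{eq:swap}). So $x_i^{-1}P_{i+1}x_i\subset P_i$. As also $P_{i+1}\subset P_i$, descending induction gives $r_1(\eps)\in P_1$. By Lemma \ref{lem:AB}(a), $P_1$ centralizes the group $A^Y$ of the arcs $\leq0$. This holds for every $j$, so (\ref{eq:fg}) gives the first claim. The second is symmetric.

Now $c_\eps$ is a product of conjugates of $r_1(\eps)^{\pm1}$ by elements of $K_{\leq0}$. These elements normalize $N_{\eps,\leq0}$, so $c_\eps$ centralizes that group. Likewise $c_\eps$ is a product of conjugates of $\ell(\eps)^{\pm1}$ by elements of $K_{\geq0}$, so it centralizes $N_{\eps,\geq0}$. A path with two edges either lies in one of the two halves, or is disjoint from all arcs used in $c_\eps$. Hence $c_\eps$ centralizes every group $N_\eps(U)$ of Step 1. So $\rho(c_\eps)$ commutes with $\rho(N_\eps)$. As $N_\eps$ is normal, (i) follows.

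\medskip\noindent\textbf{Step 3. A relation at the reference junction.}
Let $r_i$ and $\ell$ denote the same words with every letter equal to $t$. We show that in any quotient of $K$ in which all $c_\eps$ are trivial,
\begin{equation}\label{eq:milnor}
[\,t_0\ell t_0^{-1},\,r_1\,]=1 .
\end{equation}

First we prove that, in any quotient, an element $w\in K_{\leq i-1}$ which commutes with all $r_i(\eps)$ commutes with $r_i$. Let $a,b$ be the two letters of the $i$-th junction. For $i=m$ the claim follows from $t=ab$. Let $i<m$ and $x\in\{a,b\}$. Since $w$ commutes with $K_{\geq i+1}$, the element $x_iwx_i^{-1}\in K_{\leq i}$ commutes with all $r_{i+1}(\eps)$. By descending induction it commutes with $r_{i+1}$. So $w$ commutes with $[a_i^{-1},r_{i+1}]$ and $[b_i^{-1},r_{i+1}]$. By Lemma \ref{lem:AB}(a), $r_{i+1}$ is a word in the $a_j$ times a word in the $b_j$, and the two kinds of letters commute. Hence the product of these two commutators is $[t_i^{-1},r_{i+1}]=r_i$, as required.

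If all $c_\eps$ are trivial, then $t_0\ell(\eps)t_0^{-1}$ commutes with $r_1(\eps')$ for all $\eps$ and $\eps'$. For $\eps\neq\eps'$ this follows from (\ref{eq:in}) and (\ref{eq:arm}). So it commutes with $r_1$. Then $t_0^{-1}r_1t_0\in K_{\geq0}$ commutes with all $\ell(\eps)$. By the mirror image of the claim it commutes with $\ell$. This is (\ref{eq:milnor}).

\medskip\noindent\textbf{Step 4. Property (iii).}
Take a projective representation as in (iii). Choose unitary lifts of the $\sigma_i$, and rescale them one after another so that the braid relations hold exactly. Distant lifts commute by Fact \ref{fact:nr}(b). Put
\[
w_{-1}=\ell,\qquad w_i=t_iw_{i-1}t_i^{-1}.
\]
Then $w_i$ commutes with $\sigma_j$ for $j\geq i+2$. By (\ref{eq:milnor}), $w_0$ commutes with $r_1$ up to a scalar. Inductively $w_i$ commutes with $r_{i+1}$ up to a scalar. For $i=m-1$ we have $r_m=t_m$, so by Fact \ref{fact:nr} the operator $w_{m-1}$ commutes with $\sigma_m$.

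We now go back. If $w_i$ commutes with $\sigma_{i+1}$, then $w_{i-1}$ commutes with $t_i^{-1}\sigma_{i+1}t_i$, $\sigma_{i+1}$ and $\sigma_{i+2}$. By Lemma \ref{lem:cancel} it commutes with $\sigma_i$. We conclude that $\ell$ commutes with $\sigma_0$. The mirror image of this argument, with $\sigma_0$ in place of $w_0$, shows that $\sigma_0$ commutes with $\sigma_{-1}$. By the Artin relations all the numbered $\sigma_i$ are then equal. Each generator of $K$ commutes with one of them. So their common value is central in the projective image, and (iii) holds.
\end{proof}

\section{$n$-particle statistics on arbitrary graphs}\label{sec:all}

Let $\mathbf A^Y$ and $\mathbf B^Y$ be the normal closures of $a_1^Y$ and $b_1^Y$ in $H$. By Lemma \ref{lem:gen}(c) they are normal in $G$. Subscripts refer again to the base configuration.

\begin{proposition}\label{prop:all}
For every junction $Y_1$, the groups $\rho(\mathbf A^{Y_1})$ and $\rho(\mathbf B^{Y_1})$ commute.
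\end{proposition}

\begin{proof}
Write $a=a_1^{Y_1}$ and $b=b_1^{Y_1}$. For an index $k$ and a junction $Y$ let $K_{k,Y}=H_{kk}(\cY)$, where $\cY$ is the smallest admissible set containing $Y_1$ and $Y$. Let $\mathcal A_{k,Y}$ and $\mathcal B_{k,Y}$ be the algebras generated by the normal closures of $a$ and $b$ in $K_{k,Y}$. Any two groups $K_{k,Y}$ and $K_{l,Y'}$ lie in a group $H_{kl}(\cY')$ with at most $10+4$ junctions up to reversal. By Proposition \ref{prop:small}, the algebra $\mathcal A$ generated by all the $\mathcal A_{k,Y}$ commutes with the algebra $\mathcal B$ generated by all the $\mathcal B_{k,Y}$.

Let $D\subset H$ be generated by the ratios $\sigma_i^Y(\sigma_1^Y)^{-1}$ and $\eta_k^Y(\sigma_1^Y)^{-1}$. We show that $D$ normalizes $\mathcal A$ and $\mathcal B$. By Lemma \ref{lem:gen}(b), such a ratio is $[r,\sigma_1^Y]$, where $r$ lies in the normal closure of $\sigma_1$ in some $K_{k,Y}$. By Fact \ref{fact:nr}(c), $K_{k,Y}$ fixes the minimal central projections of $\mathcal A_{k,Y}$ and $\mathcal B_{k,Y}$. So it acts on these algebras by inner automorphisms. For $h\in K_{k,Y}$ we can therefore write
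\[
\rho(h)=h_+h_-h_0,\qquad h_+\in\mathcal A_{k,Y},\quad h_-\in\mathcal B_{k,Y},
\]
with unitary factors and with $h_0$ commuting with both algebras. Since $t_1=ab$, Fact \ref{fact:nr}(a) shows that $\rho(r)$ lies in the algebra generated by $\mathcal A_{k,Y}$ and $\mathcal B_{k,Y}$. So does $r_0$, which therefore commutes with $(\sigma_1^Y)_0$. Thus $\rho([r,\sigma_1^Y])$ is a unitary of $\mathcal A$ times a unitary of $\mathcal B$, and it normalizes both algebras.

The group $Z=\langle\sigma_1^Y\rangle$ normalizes $D$. Indeed, given a generator of $D$, choose $j\geq3$ such that the family of arc $j$ commutes with it. On that generator, $\sigma_1^{Y'}$ acts as $\sigma_1^{Y'}(\sigma_j^{Y'})^{-1}\in D$ does. Hence $H=DZ$. As $Z$ centralizes $a$ and $b$, all their conjugates in $H$ are conjugates by elements of $D$. They are therefore represented in $\mathcal A$ and $\mathcal B$ respectively.
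\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1. The factors.}
For an orientation $\eps=\{Y^1,\ldots,Y^m\}$ of all the junctions put
\[
M_\eps=[\mathbf B^{Y^1},[\mathbf B^{Y^2},\ldots,[\mathbf B^{Y^{m-1}},\mathbf B^{Y^m}]\ldots]].
\]
This subgroup is normal in $G$, and it lies in $\mathbf B^Y=\mathbf A^{\bar Y}$ for every $Y\in\eps$. So condition (ii) of Lemma \ref{lem:dec} holds, and (i) holds by Proposition \ref{prop:all}.

Let $E$ be the normal closure of $t_1$. It lies in $\mathbf A^Y\mathbf B^Y$ for every $Y$. Commutators of normal subgroups distribute over products, so the $m$-th term of the lower central series of $E$ lies in $\prod_\eps M_\eps$. In a projective representation as in (iii), the unitary lifts of elements of $E$ therefore form a nilpotent group $\tilde E$. The joint eigenspaces of its centre are permuted by $H$. By Fact \ref{fact:nr}(c) and irreducibility, the centre consists of scalars. An element of the second centre then commutes with every conjugate of $t_1$ up to a scalar, so it is central by Fact \ref{fact:nr}(b). Hence $\tilde E$ consists of scalars, and $\sigma_1$ is a scalar. This proves (iii).

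Let $W\subset V$ be irreducible under $H$. Lemma \ref{lem:dec} gives $W=\bigotimes_\eps W_\eps$. On $W_\eps$ the operator $\sigma^Y$ is proportional to $\sigma^{\eps(Y)}$. If $Y_0\notin\eps$, then $\sigma^2$ is a scalar there. If some defect is non-zero, then $\sigma^4$ is a scalar, by Lemma \ref{lem:rel}(d). In both cases all exchanges are scalars and $\dim W_\eps=1$. By Fact \ref{fact:cyclic}, each remaining $\eps$ comes from a ribbon surface $\Sigma$, and then $N_\eps=N_\Sigma$. We write $W_\Sigma$ for the corresponding factor.

\medskip\noindent\textbf{Step 2. Linear lifts.}
Let $V_1=W\otimes U$ be the $H$-isotypic component containing $W$, and let $G_1$ be its stabilizer. It has finite index in $G$. Since $M_\eps$ is normal in $G$, the group $G_1$ acts projectively on each $W_\Sigma$. By Proposition \ref{prop:surface} this action factors through a finite-index subgroup $B_1\subset B_n(\Sigma)$. The subgroup $B_1$ contains $H_\Sigma=H/N_\Sigma$, which is the group generated by all half twists. The quotient $B_n(\Sigma)/H_\Sigma$ is $H_1(\Sigma)$.

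Lift one half twist to $s\in SU(W_\Sigma)$. All half twists are conjugate in $H_\Sigma$, by Lemma \ref{lem:gen}(c). So each has a lift with the same spectrum as $s$, and by non-resonance this lift is unique. The lifts are therefore compatible with conjugation by $B_1$. Qiu and Zhou \cite[\S4]{QZ} proved that, for a compact connected oriented surface with boundary and $n\geq5$, the group $H_\Sigma$ has a presentation whose generators are half twists and whose relations are commutation and braid relations between conjugates of generators. Each such relation says that one half twist is a given conjugate of another. So our lifts satisfy the relations and define a homomorphism $H_\Sigma\to SU(W_\Sigma)$.

Let $\tilde B_1$ be the group of pairs $(g,u)\in B_1\times SU(W_\Sigma)$ in which $u$ lifts $g$. It is a central extension of $B_1$ by a finite cyclic group $\mu$, and we have embedded $H_\Sigma$ in it as a normal subgroup. The quotient is finitely generated and nilpotent, so it has a finite-index subgroup meeting $\mu$ trivially. Hence the linear action of $H_\Sigma$ on $W_\Sigma$ extends to a finite-index subgroup of $B_1$, and the extension lifts the projective action.

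\medskip\noindent\textbf{Step 3. Induction to $G$.}
Let $G_2\subset G_1$ be the intersection of the preimages of these subgroups. It contains $H$ and has finite index. We can now write
\[
V_1=U\otimes\bigotimes_\Sigma W_\Sigma
\]
as a product of linear representations of $G_2$. The group $H$ acts on $U$ by a character $\chi$, which gives the formula for $\rho(\sigma^Y_\alpha)|_W$.

Put $\rho_0=\Ind_{G_2}^GU$ and $\rho_\Sigma=\Ind_{G_2}^GW_\Sigma$. The latter is trivial on $N_\Sigma$, so it is a representation of $B_n(\Sigma)$. All conjugates of $\sigma_1^Y$ in $G$ are conjugate in $H$, so $\sigma_1^Y$ acts in $\rho_0$ as the scalar $\chi(\sigma_1^Y)$. By Frobenius reciprocity $V$ is a summand of $\Ind_{G_2}^GV_1$. This in turn is the diagonal summand of $\rho_0\otimes\bigotimes_\Sigma\rho_\Sigma$. For the surfaces with $Y_0$ negative we take trivial factors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
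The projective unitary group is simple, so the normal subgroup $H$ has dense image too. Hence $W=V$, and only one factor $W_\Sigma$ is non-trivial. So $N_\Sigma$ acts by scalars. Suppose that $\rho$ lived on two different ribbon surfaces, both with $Y_0$ positive. At a junction $Y$ where they differ, both $a^Y$ and $b^Y$ would be scalars. Then $t$, $\sigma$ and all exchanges would be scalars.
\end{proof}

\section{Summary and outlook}

One-dimensional statistics on a graph are governed by connectivity and planarity. We have found that local statistics of higher dimension are governed by the ribbon surfaces of the graph:
\begin{enumerate}
\item for $n\geq50$, every non-resonant local statistics is built from statistics on ribbon surfaces and a statistics with scalar exchanges;
\item if in addition the holonomy is dense and the exchanges are not all scalar, the surface is unique up to orientation;
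\item for $n\geq3$, every irreducible local statistics with at most two channels lives on one surface;
\item abelian anyons of order $q\geq3$ need exactly $q^{g(\Gamma)}$ components.
\end{enumerate}
Two questions remain open.

\medskip\noindent\textbf{Problem 1.} Find the least number of particles for which Theorem \ref{thm:main} holds on all graphs. The two-particle representations of section \ref{sec:example} can be chosen non-resonant, so this number is at least three.

\medskip\noindent\textbf{Problem 2.} Classify the resonant local statistics with more than two channels. The example of section \ref{sec:example} is assembled from two-particle bundles. Is every resonant statistics assembled from surface statistics and statistics of boundedly many particles?

\end{document}
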